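# On the largest cumulants of log-concave distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the high-order cumulants of a log-concave distribution with unit variance can be, and where its moment generating function can vanish. Existing bounds on the cumulant of order $m$ lose a factor exponential in $m$. Sharp constants appear to be known only for $m=3$ and $m=4$, where the exponential distribution is extremal. We first find the exact set of possible zeros of the moment generating function, and deduce the bound $5\,m!$ at every order. For all sufficiently large $m$ we then find the exact range of the cumulant and all extremal distributions. The largest absolute value is $(m/e)^m-(m-1)!$, up to an exponentially small relative error, and only a truncated exponential distribution attains it. The same constants hold for joint cumulants in any dimension. An example shows that the exponential distribution fails to maximize the absolute cumulant for every $m\ge 26$.

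## 1 Introduction

Bounds on cumulants of all orders are a standard route to normal approximation, moderate deviations and concentration inequalities (Saulis and Statulevičius, 1991; Döring et al., 2022). Let $X$ be a real random variable with variance $\sigma^2$ and moment generating function $M(z)=Ee^{zX}$. Its cumulant of order $m$, written $\kappa_m(X)$, is the $m$th derivative of $K=\log M$ at zero. Its standardized cumulant is $\gamma_m(X)=\kappa_m(X)/\sigma^m$. The variable is called log-concave if it has a density whose logarithm is concave.

For log-concave variables, each $\gamma_m$ with $m\ge3$ is bounded by a constant depending only on $m$, and these constants have found several uses. The sharp inequality $|\gamma_3|\le2$ gives the self-concordance of the entropic barrier (Bubeck and Eldan, 2019). The sharp inequality $\gamma_4\le6$ is the one-dimensional case of the thin-shell inequality of Chen and Klartag (2026). Bounds on cumulants of all orders enter the recent proofs of the Kannan–Lovász–Simonovits conjecture; see Bizeul et al. (2026) and the account in Li and Zadik (2026, §5).

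To our knowledge the optimal constant has not been determined for any $m\ge5$, and even its exponential rate of growth has been unknown. The exponential distribution, for which $\gamma_m=(m-1)!$, is the natural candidate. It is extremal for $m=3$ and $m=4$, and it maximizes every standardized central moment of even order (Eitan, 2021).

Two methods are commonly applied to such questions. The first passes from moments to cumulants through the triangle inequality. This discards the cancellation among products of moments, and loses an exponential factor even when the moment bounds are exact. The second is localization (Fradelizi and Guédon, 2006), which reduces an extremal problem to densities with a few log-affine pieces. The number of pieces grows with the number of constraints, and $\kappa_m$ is a nonlinear function of $m$ moments, so this reduction is of little help at high order.

We obtain two main results. The first identifies the complex numbers that can be zeros of $M$ when $\sigma=1$. They all lie outside the closed unit disc, and it follows that $|\gamma_m|\le5\,m!$ for every $m\ge3$. The second solves the extremal problem exactly for all sufficiently large $m$. The maximum of $|\gamma_m|$ exceeds the exponential value by a factor asymptotic to $(m/2\pi)^{1/2}$, and is attained by an exponential distribution truncated very near $m$. For even $m$ this extreme value is negative, and the exponential distribution still gives the largest positive value. We then compare these results with earlier bounds and give a numerical example.

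## 2 Background

Throughout, $C$ and $c$ denote positive absolute constants whose values may change. We write $\mathcal E$ for a standard exponential variable, and $T_L$ for $\mathcal E$ conditioned to lie in $[0,L]$.

### 2.1 Log-concave densities

We take log-concave functions to be upper semicontinuous. An integrable log-concave function is unimodal and has exponentially decaying tails. If $p$ is log-concave then so is $e^{ax}p(x)$, and hence $\{a\in\mathbb R:M(a)<\infty\}$ is open. Log-concavity is preserved by linear maps and by convolution.

We use the following standard compactness facts; see Cule and Samworth (2010) and Rockafellar (1970, Theorems 10.8 and 24.5). The log-concave laws with mean one and variance one form a weakly compact set, and their densities are bounded by $Ce^{-c|x|}$.

Suppose that log-concave laws converge weakly to a law with density $p$. Then their densities converge pointwise off the boundary of the support of $p$, and locally uniformly in its interior. The one-sided derivatives of the log-densities converge wherever $\log p$ is differentiable. If $e^{ax}p(x)$ is integrable, the correspondingly tilted densities eventually have a common exponentially decaying bound. The moment generating functions therefore converge locally uniformly on the strip where the limit is finite. In particular, each $\gamma_m$ attains its extreme values over the log-concave class.

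### 2.2 Lifetimes with increasing failure rate

Call a random variable $Y\in(0,\infty)$ a *lifetime* if $\Lambda(y)=-\log P(Y>y)$ is convex on $[0,\infty)$, the value $+\infty$ being allowed. Positive constants are lifetimes. Convexity gives

$$
P(Y\le y)\le\Lambda(y)\le (y/t)\Lambda(t),\qquad 0\le y\le t. \tag{1}
$$

We need two classical properties (Barlow and Proschan, 1975). First, the law of $Y-t$ given $Y>t$ is stochastically smaller than that of $Y$. Second, $Y$ is smaller in the convex order than an exponential variable with the same mean $\ell$, so that

$$
EY^2\le2\ell^2,\qquad Ee^{-tY}\le(1+t\ell)^{-1},\quad t\ge0. \tag{2}
$$

## 3 Main results

We begin by locating the zeros of $M$. This will show that a distribution with a large cumulant of high order is close to an exponential distribution. We next derive a formula for the cumulants of such distributions, with an error bound uniform in the order. The extremal problem is then solved from this formula.

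### 3.1 Zeros of the moment generating function

**Lemma 1.** *Let $X$ be log-concave. If $a>0$ and $M(a)=\infty$, then $\sigma\ge1/a$, with equality only if $X$ is distributed as a translate of $\mathcal E/a$.*

*Proof.* Let $p$ be the density of $X$. The log-concave function $q(x)=e^{ax}p(x)$ is not integrable at $+\infty$, so it is nondecreasing. Thus
$$p(x)=\int_{u\le x}e^{-a(x-u)}e^{-au}\,dq(u).$$
This exhibits $X$ as the sum of $\mathcal E/a$ and an independent variable. ∎

For $b\ne0$ define

$$
v(a,b)=\frac1{a^2}-\frac{\pi^2}{b^2\sinh^2(\pi a/b)},\qquad v(0,b)=\frac{\pi^2}{3b^2}.
$$

This is the variance of the density proportional to $e^{-ax}$ on an interval of length $2\pi/|b|$. The moment generating function of that density vanishes at $a+ib$.

**Theorem 1.** *Let $X$ be log-concave, and suppose that $M(a)<\infty$ and $M(a+ib)=0$. Then*
$$\sigma^2\ge v(a,b),$$
*with equality if and only if the density of $X$ is proportional to $e^{-ax}$ on an interval of length $2\pi/|b|$. Consequently:*

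1. *The zeros that occur among log-concave variables of variance one are exactly the points $a+ib$ with $b\neq0$ and $v(a,b)\le1$.*
2. *Every zero satisfies $|z|>1/\sigma$, and the constant $1$ is optimal.*

*Proof.* Clearly $b\ne0$. Replacing $X$ by $bX$ and $a$ by $a/b$, we may take $b=1$. Let $p_0$ be the density proportional to $e^{-ax}$ on $[0,2\pi]$, with mean $\mu$ and variance $v=v(a,1)$. Translate $X$ so that $EX=\mu$, and let $p$ be its density. The function $q(x)=e^{ax}p(x)$ is log-concave, integrable, and orthogonal to $\cos x$ and $\sin x$.

Suppose first that $q$ is monotone on $(0,2\pi)$. Unless $p=p_0$, the set $\{p<p_0\}$ is then an interval $(x_1,x_2)$, up to a null set. Since $p$ and $p_0$ have the same mass and mean,
$$\sigma^2-v=\int(x-x_1)(x-x_2)\{p(x)-p_0(x)\}\,dx>0 .$$

Otherwise $q$ has a mode $x_0\in(0,2\pi)$. Put
$$A(x)=\int_0^x\{(y-\mu)^2-v\}e^{-ay}\,dy,\qquad \omega(x)=1-\cos x .$$
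Then $A(0)=A(2\pi)=0$. Integrating $A''=2(x-\mu)e^{-ax}-aA'$ over $[0,2\pi]$ shows that $A'(0)=A'(2\pi)$. Hence $A_0(x)=A(x)-A'(0)\sin x$ vanishes together with its derivative at $0$ and $2\pi$, and $h=A_0/\omega$ is analytic on $[0,2\pi]$. Moreover,
$$A_0'+A_0'''=Q(x)e^{-ax},$$
where $Q$ is a quadratic polynomial with leading coefficient $1+a^2$.

Set $u_1=\omega h'$ and $u_2=\omega u_1'$. Both vanish at $0$ and $2\pi$. The identities $\omega'+\omega'''=0$ and $\omega'^2=\omega^2+2\omega\omega''$ give
$$u_2'=\omega(A_0'+A_0''')=\omega Qe^{-ax}.$$
Two applications of Rolle's theorem show that $Q$ has two zeros in $(0,2\pi)$. It is therefore positive outside that open interval. If $h'$ vanished in $(0,2\pi)$, the same argument would produce three zeros of $Q$, which is impossible. Since $Q(0)>0$, the functions $u_2$, $u_1$ and $h'$ are positive just to the right of zero. Thus $h$ is strictly increasing on $[0,2\pi]$.

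For $\xi\in\{0,2\pi\}$, the function $A_0-h(\xi)\omega$ and its first two derivatives vanish at $\xi$. Solving the differential equation gives
$$A_0(x)-h(\xi)\omega(x)=\int_\xi^x\omega(x-y)Q(y)e^{-ay}\,dy .$$
This is negative when $\xi=0$ and $x<0$, and positive when $\xi=2\pi$ and $x>2\pi$. It follows that $D=A_0-h(x_0)\omega$ is nonpositive to the left of $x_0$, nonnegative to the right of $x_0$, and zero only at $0$, $x_0$ and $2\pi$.

Since $D'-A'$ is a linear combination of $\cos x$ and $\sin x$,
$$\sigma^2-v=\int qA'\,dx=\int qD'\,dx=-\int D\,dq\ge0 .$$
The boundary terms vanish because both $p$ and $q$ decay exponentially. Equality would force $dq$ to be carried by $\{0,x_0,2\pi\}$, making $q$ monotone on $(0,2\pi)$. This proves the inequality and its equality case.

If $v(a,b)\le1$, add to the extremal variable an independent normal variable of variance $1-v(a,b)$. This proves assertion 1.

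For $t=\pi a/b\neq0$, the inequality $(a^2+b^2)v(a,b)>1$ is equivalent to $\sinh^2t>t^2+t^4/\pi^2$. This holds because $\sinh^2t\ge t^2+t^4/3$. For $a=0$ the inequality reads $\pi^2/3>1$. Finally, the moment generating function of $T_L$ vanishes at $1+2\pi i/L$, and $\operatorname{var}T_L\to1$ as $L\to\infty$. This proves assertion 2. ∎

**Corollary 1.** *Every log-concave $X$ satisfies $|\gamma_m(X)|\le5\,m!$ for all $m\ge3$.*

*Proof.* Take $EX=0$ and $\sigma=1$. By Lemma 1 and Theorem 1, $K$ is analytic in the open unit disc.

The inequality $|\gamma_3|\le2$ of Bubeck and Eldan (2019), applied to the exponential tilts of $X$, shows that $(K'')^{-1/2}$ is $1$-Lipschitz on $(-1,1)$. Hence $K''(a)\le(1-|a|)^{-2}$, and
$$\operatorname{Re}K(a+ib)\le K(a)\le-|a|-\log(1-|a|).$$
On each circle $|z|=r<1$, the function $\operatorname{Re}K$ has mean zero. Its Fourier coefficients therefore satisfy
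$$\frac{|\kappa_m|r^m}{m!}\le\frac2\pi\int_0^{2\pi}\{\operatorname{Re}K(re^{it})\}_+\,dt\le\frac8\pi\int_0^{\pi/2}\{-\cos t-\log(1-\cos t)\}\,dt=4.89\ldots$$
Now let $r\to1$. ∎

**Remark 1.** The monotone case of Theorem 1 uses the crossing criterion of Karlin and Novikoff (1963). The construction of $D$ follows the general method of Chebyshev systems (Karlin and Studden, 1966).

### 3.2 Cumulants near the exponential distribution

For a lifetime $Y$, let $X_Y$ have the log-concave density proportional to $e^{-x}P(Y>x)$ on $(0,\infty)$. The constant lifetime $L$ gives $T_L$. Let $S_j=Y_1+\dots+Y_j$ be the partial sums of independent copies of $Y$, with $S_0=0$. Define

$$
f_m(x)=\frac{x^me^{-x}}{m!},\qquad G_m(Y)=m\sum_{j\ge1}\frac{Ef_m(S_j)}{j},\qquad \eta(Y)=E\{(1+Y)^5e^{-Y}\}.
$$

The quantities $G_m(Y)$ and $\eta(Y)$ depend only on the law of $Y$. The function $f_m$ is a probability density with mode $m$, and

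$$
f_m(tm)=(te^{1-t})^mf_m(m),\qquad \beta_m:=mf_m(m)\sim(m/2\pi)^{1/2}. \tag{3}
$$

**Lemma 2.** *For every lifetime $Y$ and every $m\ge2$,*
$$
\kappa_m(X_Y)=(m-1)!\,\{1-G_m(Y)\},\qquad 0<G_m(Y)\le1+\beta_{m-1}. \tag{4}
$$
*Moreover, let $m\to\infty$, with $Y$ depending on $m$.*

1. *If $G_m(Y)\ge\{1-o(1)\}\beta_m$, then $Y/m\to1$ in probability.*
2. *If $Y\to\infty$ in probability, then $\eta(Y)=o\{G_m(Y)\}$.*

*Proof.* Write $w=1-z$. For $\operatorname{Re}w>0$, the moment generating function of $X_Y$ is a constant multiple of $(1-Ee^{-wY})/w$. Up to an additive constant, its logarithm is
$$-\log w-\sum_{j\ge1}j^{-1}Ee^{-wS_j}.$$
Differentiating at $z=0$ gives the identity in (4).

Let $N_t$ be the first partial sum exceeding $t$. By exchangeability and the relation $mf_m(x)=xf_{m-1}(x)$,

$$
G_m(Y)=E\sum_{j\ge1}Y_jf_{m-1}(S_j)=\int_0^\infty Ef_{m-1}(N_t)\,dt. \tag{5}
$$

The integrand is at most $f_{m-1}(m-1)$ everywhere, and at most $f_{m-1}(t)$ for $t\ge m-1$. This gives the upper bound in (4).

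We have $N_t\ge Y_1$. Conditioning on the last partial sum not exceeding $t$ shows that $N_t-t$ is stochastically smaller than $Y$. Fix $\epsilon\in(0,1/2)$. For $t\le\epsilon m$ it follows that
$$P(|N_t-m|>\epsilon m)\ge P_\epsilon:=\max\big[P\{Y<(1-2\epsilon)m\},\,P\{Y>(1+\epsilon)m\}\big].$$
By (3) and (5), $G_m(Y)\le\{1-\epsilon P_\epsilon+o(1)\}\beta_m$. This proves assertion 1.

For assertion 2, let $\Gamma_k$ be a gamma variable of shape $k$, and put $\psi(y)=P(\Gamma_m>m-1+y)$. Restricting (5) to $t\ge m-1$ and using the same stochastic ordering gives $G_m(Y)\ge E\psi(Y)$.

Write $\Gamma_m$ as an independent sum $\Gamma_{m-7}+\Gamma_7$. By the central limit theorem, for large $m$ and all $y\ge0$,
$$\psi(y)\ge\tfrac13P(\Gamma_7>y)\ge c(1+y)^6e^{-y}.$$
Fix $t\ge1$. The event $Y>t$ thus contributes at most $CG_m(Y)/t$ to $\eta(Y)$.

Eventually $P(Y\le t^2)\le1/2$ and $\psi(t^2)\ge1/3$. Then (1) gives
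$$P(Y\le t)\le2P(Y\le t^2)/t\le6G_m(Y)/t .$$
Hence $\limsup\eta(Y)/G_m(Y)\le C/t$, and $t$ was arbitrary. ∎

**Remark 2.** The measure $\sum_jj^{-1}P(S_j\in\cdot)$ is the harmonic renewal measure of Greenwood et al. (1982). By (4) and (5), $-\kappa_m(X_Y)/(m-1)!$ is the expected error of a Riemann sum for the density $f_{m-1}$. That density has width of order $m^{1/2}$, so a single cell of length $m$ produces an error of order $m^{1/2}$.

Now let $X$ be any log-concave variable with $M(1)<\infty$. Put $q(x)=e^xp(x)$, let $x_0$ be a mode of $q$, and write $q^*=q(x_0)$. The rising and falling parts of $q$ define random variables $U\le x_0\le V$ such that, almost everywhere,

$$
q(x)=q^*\{P(U\le x)-P(V\le x)\}. \tag{6}
$$

The distribution function of $U$ and the survival function of $V$ are log-concave. Set

$$
Y=V-EU,\qquad Z=EU-U,\qquad s=\operatorname{var}U. \tag{7}
$$

Then $Y$ is a lifetime. If $s=0$, then $X$ is distributed as a translate of $X_Y$.

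**Lemma 3.** *There is an absolute constant $s_0>0$ such that, if $s\le s_0$ and $EY\ge1$, then*
$$
\kappa_m(X)=(m-1)!\,\{1-G_m(Y)+O(s)\},\qquad m\ge2, \tag{8}
$$
$$
\kappa_2(X)=1-G_2(Y)+E(Z^2e^{Z})+O\{s^2+s\,\eta(Y)\}. \tag{9}
$$
*The implied constants are absolute, and in particular do not depend on $m$.*

*Proof.* The function $H(t)=P(Z\ge t)$ is log-concave. By Chebyshev's inequality, $H(1)\le s$ and $H(-1)\ge1-s$. For small $s_0$ it follows that $H(t)\le se^{-4(t-1)}$ when $t\ge1$, and hence that $E(Z^2e^{3Z_+})\le Cs$. Since $EZ=0$, the function $\phi(w)=Ee^{wZ}-1$ satisfies
$$|\phi(w)|\le Cs|w|^2,\qquad 0\le\operatorname{Re}w\le3 .$$

Put $d(w)=1-Ee^{-wY}$ and $w=1-z$. For $0<\operatorname{Re}w\le3$, integration by parts in (6) gives

$$
M(z)=q^*e^{-wEU}\,\frac{d(w)}{w}\left\{1+\frac{\phi(w)}{d(w)}\right\}. \tag{10}
$$

Consider the disc $|z+1/2|\le3/2$. On it, $\operatorname{Re}w\ge|w|^2/3$ and $|w|\le3$. Let $\ell=EY$. If $\ell|w|\le1/2$, then (2) gives
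$$|d(w)|\ge\ell|w|-\ell^2|w|^2\ge|w|/2 .$$
If $\ell|w|>1/2$, then $\ell\operatorname{Re}w\ge|w|/6$, and (2) gives
$$|d(w)|\ge1-(1+|w|/6)^{-1}\ge|w|/9 .$$
For small $s_0$, the function $R(z)=\log\{1+\phi(w)/d(w)\}$ is therefore analytic inside the disc and continuous on its closure, with $|R(z)|\le Cs|w|$.

On the boundary $z=-1/2+(3/2)e^{it}$, we have $|w|=3|\sin(t/2)|$ and $|z|^2=1+|w|^2/3$. Cauchy's formula yields
$$\frac{|R^{(m)}(0)|}{m!}\le Cs\int_{-\pi}^{\pi}|t|e^{-cmt^2}\,dt\le\frac{Cs}m .$$
By (10), $\kappa_m(X)=\kappa_m(X_Y)+R^{(m)}(0)$ for $m\geq 2$. This proves (8).

At $w=1$, the function $\phi$ and its first two derivatives are $O(s)$. Also $d\ge1/2$, and $d-1$, $d'$ and $d''$ are $O\{\eta(Y)\}$. Hence $R''(0)=\phi''(1)+O\{s^2+s\,\eta(Y)\}$, which is (9). ∎

The next lemma shows that exact standardization of $X$ makes the error in (8) small.

**Lemma 4.** *Let $X$ run through a sequence of log-concave variables with mean one and variance one. Suppose that they converge in distribution to $\mathcal E$ and that none is distributed as $\mathcal E$. Then $M(1)<\infty$, $q^*\to1$, $EU^2\to0$, and $Y\to\infty$ in probability. If $r$ is the right derivative of $\log q$ at $2$, then eventually*
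$$s\le C\eta(Y),\qquad r\le C\eta(Y).$$

*Proof.* Lemma 1 gives $M(1)<\infty$. By §2.1, $q\to1$ locally uniformly on $(0,\infty)$, $q\to0$ on $(-\infty,0)$, and $r\to0$. In particular, $x_0>-1$ eventually.

Integration by parts gives $\int x^2e^{-x}\,dq(x)=E(X^2-2X)=0$. Equivalently,
$$\delta:=q^*E(U^2e^{-U})=q^*E(V^2e^{-V}).$$
If $x_0\le2$, then $r\le0$. If $x_0>2$, then $r\ge0$ and $q'\ge rq\ge r/2$ almost everywhere on $[1,2]$, so that $r\le C\delta$. In this case $V\ge x_0$ also gives
$$\delta\le x_0^2p(x_0)\le Cx_0^2e^{-cx_0}.$$
Thus $r(x_0-2)\to0$, both along subsequences where $x_0$ is bounded and along those where $x_0\to\infty$. Concavity gives $q(2)\le q^*\le q(2)e^{r(x_0-2)}$, so $q^*\to1$. By (6), $V\to\infty$ in probability.

When $x_0>2$, the variable $U$ has density at most $r$ on $(2,x_0]$. Consequently,
$$EU^2\le e^2E(U^2e^{-U})+rx_0^3\,1\{x_0>2\}\le CE\{(1+|V|)^5e^{-V}\}\to0 .$$
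Since $V=Y+EU$ and $EU\to0$, both the last expectation and $\delta$ are eventually at most $C\eta(Y)$. ∎

### 3.3 The range of the standardized cumulants

For the constant lifetime $L$, write
$$g_m(L)=G_m(L)=m\sum_{j\ge1}f_m(jL)/j .$$
In particular, $g_2(L)=L^2/\{4\sinh^2(L/2)\}$. By (4), the supremum of $-\gamma_m(T_L)$ is

$$
B_m=\sup_{L>0}\ \frac{L^m\sum_{j\ge1}j^{m-1}e^{-jL}-(m-1)!}{\big[1-L^2/\{4\sinh^2(L/2)\}\big]^{m/2}}. \tag{11}
$$

**Theorem 2.** *There is an integer $m_0$ such that the following hold for all $m\ge m_0$ and all log-concave $X$.*

1. *The supremum in (11) is attained at a single point $L_m=m+O(e^{-cm})$. Moreover, $|\gamma_m(X)|\le B_m$, with equality if and only if $X$ is distributed as an affine image of $T_{L_m}$.*
2. *If $m$ is even, then $\gamma_m(X)\le(m-1)!$, with equality if and only if $X$ is distributed as an affine image of $\mathcal E$.*

*Thus the range of $\gamma_m$ is $[-B_m,B_m]$ for odd $m$, and $[-B_m,(m-1)!]$ for even $m$. As $m\to\infty$,*
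$$
B_m=\Big(\frac me\Big)^m-(m-1)!+\Big\{\frac12+o(1)\Big\}\Big(\frac{2m}{e^2}\Big)^m. \tag{12}
$$

*Proof.* Take any sequence of orders $m\to\infty$. For each order take a log-concave $X$, with mean one and variance one, such that $|\gamma_m(X)|\ge(m-1)!$. It suffices to verify the assertions for large $m$ along a subsequence of every such sequence. We may therefore assume that $X$ converges in distribution.

*Step 1: the limit is exponential.* Suppose that the limit is neither $\mathcal E$ nor $2-\mathcal E$. By Lemma 1 and Theorem 1, its moment generating function is analytic and free of zeros on some closed disc of radius $\rho>1$. By §2.1, the functions $K$ are eventually analytic and uniformly bounded on this disc. Then $|\gamma_m(X)|=O(m!\rho^{-m})$, a contradiction.

After a reflection if necessary, $X$ therefore converges to $\mathcal E$. If $X$ is not itself exponential, Lemmas 3 and 4 and assertion 2 of Lemma 2 give

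$$
\gamma_m(X)/(m-1)!=1-\{1+o(1)\}G_m(Y)<1. \tag{13}
$$

Reflection does not change cumulants of even order, so assertion 2 of the theorem follows.

From now on let $X$ maximize $|\gamma_m|$. By (4), $-\gamma_m(T_m)\ge(m-1)!(\beta_m-1)$. Hence $X$ is not exponential, and (13) shows that
$$\gamma_m(X)\le-(m-1)!(\beta_m-1),\qquad G_m(Y)\ge\{1-o(1)\}\beta_m .$$
Lemma 2 now gives $Y/m\to1$ in probability. Thus $\Lambda(m/2)\to0$, and (1) yields

$$
\eta(Y)\le CEe^{-Y/2}\le C\{\Lambda(m/2)/m+e^{-m/4}\}=o(1/m). \tag{14}
$$

*Step 2: the maximizer has the form $X_Y$.* Fix a large absolute constant $\tau\ge2$, to be chosen in Step 3. Let $r_\tau$ be the right derivative of $\log q$ at $\tau$. Put $\lambda=1-r_\tau$ and $\tilde X=\lambda X$. Then $\lambda\to1$. Also $r_\tau\le r\le o(1/m)$ by Lemma 4 and (14), so $\lambda^m\ge1-o(1)$.

The function $\tilde q(x)=\lambda^{-1}e^xp(x/\lambda)$ has a mode at $\lambda\tau$. It is integrable unless $\log q$ is affine on $[\tau,\infty)$. That possibility is excluded because, by (6), $q(\tau)\to1$, $q(m/2)\to1$ and $q(2m)\to0$.

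Apply (6) and (7) to $\tilde X$ with this mode, marking the resulting quantities by tildes. Since $\tilde X$ converges to $\mathcal E$ and $\tilde q(\lambda\tau)\to1$, we have $\tilde U\to0$ and $\tilde V\to\infty$ in probability. Also $\tilde U\le\lambda\tau$ and $P(\tilde U\le x)\le Ce^x$, so $E\tilde U^2\to0$. Therefore $\tilde s\to0$ and $\eta(\tilde Y)\to0$, and eventually
$$\tilde Y\ge\tau-1,\qquad \tilde Z\ge-\tau-1 .$$

Since $\kappa_m(\tilde X)=\lambda^m\gamma_m(X)$, formula (8) gives $G_m(\tilde Y)\ge\{1-o(1)\}\beta_m$. Put $c_\tau=e^{-\tau-1}/2$. Formulas (8) and (9) then give
$$|\kappa_m(\tilde X)|\le(1+C\tilde s)\,|\kappa_m(X_{\tilde Y})|,\qquad \kappa_2(\tilde X)\ge(1+c_\tau\tilde s)\,\kappa_2(X_{\tilde Y}).$$
If $\tilde s>0$ and $m$ is large, then $(1+C\tilde s)(1+c_\tau\tilde s)^{-m/2}<1$, contradicting maximality. Hence $\tilde s=0$, and $X$ is distributed as an affine image of $X_{\tilde Y}$.

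We now drop the tildes. The lifetime $Y$ satisfies $Y\ge\tau-1$ and $G_m(Y)\sim\beta_m$. By Lemma 2, $Y/m\to1$ in probability. Among all lifetimes, $Y$ maximizes
$$\Psi(Y)=\{G_m(Y)-1\}\{1-G_2(Y)\}^{-m/2}.$$

*Step 3: the lifetime is at least $0.9m$.* Let $\theta=P(Y<0.9m)$, which tends to zero, and suppose that $\theta>0$. Let $Y^-$ have the law of $Y$ given $Y<0.9m$, and let $Y^+$ have its law given $Y\ge0.9m$. Take $Y^-$ independent of the sums $S_j$. Then $Y^+$ is a lifetime, and (1) gives

$$
P(Y^-\le y)\le2y/m,\qquad y\ge0. \tag{15}
$$

In the definition of $G_k(Y)$, separate the event that all $j$ summands are at least $0.9m$. A union bound over the summands on the complementary event cancels the factor $1/j$. This gives

$$
G_k(Y)\le(1-\theta)G_k(Y^+)+\theta k\sum_{j\ge0}Ef_k(Y^-+S_j). \tag{16}
$$

First take $k=m$. Each term of the last sum is $o\{f_m(m)\}$ by (3). For $j=0$ this is because $Y^-<0.9m$. For $j\ge1$ it follows from (15) and the convergence $S_j/m\to j$. Moreover, $f_m(x)\le Cf_m(m)e^{-x/m}$, and eventually $Ee^{-S_j/m}\le2^{-j}$ for all $j$. By dominated convergence the whole sum is $o\{f_m(m)\}$. Hence $G_m(Y^+)\ge\{1-o(1)\}\beta_m$, and
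$$G_m(Y)-1\le(1-\theta/2)\{G_m(Y^+)-1\}.$$

Next take $k=2$. We have $f_2(x)\le Ce^{-x/2}$ and $Ee^{-Y/2}\le1/2$. By (15) and the bound $Y^-\ge\tau-1$,
$$Ee^{-Y^-/2}\le e^{-(\tau-1)/4}Ee^{-Y^-/4}\le Ce^{-\tau/4}/m .$$
Thus (16) gives $G_2(Y)\le G_2(Y^+)+C\theta e^{-\tau/4}/m$.

Since $G_2(Y^+)\to0$, the two estimates combine to give
$$\Psi(Y)\le(1-\theta/2)\exp(C_1\theta e^{-\tau/4})\,\Psi(Y^+),$$
where $C_1$ is absolute. Choose $\tau$ so that $C_1e^{-\tau/4}<1/2$. Then $\Psi(Y)<\Psi(Y^+)$, a contradiction. Hence $Y\ge0.9m$.

*Step 4: the lifetime is constant.* For large $m$, both $f_2$ and $f_m$ are convex on $[1.8m,\infty)$. Since $S_j$ is the average of $jY_1,\dots,jY_j$, Jensen's inequality gives $Ef_k(S_j)\le Ef_k(jY)$ for $j\ge2$ and $k\in\{2,m\}$. Writing $\nu$ for the law of $Y$, we obtain

$$
\Psi(Y)\le\Psi^*(\nu):=\Big(\int g_m\,d\nu-1\Big)\Big(1-\int g_2\,d\nu\Big)^{-m/2}. \tag{17}
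$$

The functional $\Psi^*$ attains its maximum over all probability measures on the compact interval $[0.9m,\infty]$, where we set $g_k(\infty)=0$. Let $\nu^*$ be any maximizer. Differentiating along the segment from $\nu^*$ to a point mass shows that $\nu^*$ is carried by the maximizers of $g_m+\alpha g_2$, where
$$\alpha=\frac m2\cdot\frac{\int g_m\,d\nu^*-1}{1-\int g_2\,d\nu^*}=O(m^{3/2}).$$

By (3), the functions $g_m-mf_m$ and $g_2$, together with their first two derivatives, are $O(e^{-cm})$ uniformly on $[0.9m,\infty)$. Also
$$mf_m''(x)=mf_m(x)\{(m/x-1)^2-m/x^2\}\le-cm^{-1/2},\qquad |x-m|\le1 .$$
Since $f_m$ is unimodal, every maximizer of $g_m+\alpha g_2$ equals $m+O(e^{-cm})$. Strict concavity on $[m-1,m+1]$ shows that there is only one. Hence $\nu^*$ is a point mass.

Point masses are laws of lifetimes, and give equality in (17). As $Y$ maximizes $\Psi$, its law must therefore maximize $\Psi^*$. Thus $Y$ is a constant $L=m+O(e^{-cm})$. The same derivative bounds show that
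$$\log\{g_m(L)-1\}-(m/2)\log\{1-g_2(L)\}$$
is strictly concave on $[m-1,m+1]$, so $L$ is unique. This proves assertion 1.

Adding an independent normal variable moves $\gamma_m$ continuously towards zero. This gives the stated ranges.

It remains to evaluate (11) when $L=m+O(e^{-cm})$. The term $j=1$ is at most $(m/e)^m$, with equality at $L=m$. The term $j=2$ is $\{1/2+o(1)\}(2m/e^2)^m$, and the sum of the later terms is of smaller order. The denominator is $1+O(m^3e^{-m})$, and its effect is also of smaller order. Taking $L=L_m$ for the upper bound and $L=m$ for the lower bound proves (12). ∎

**Remark 3.** The threshold $m_0$ comes from a compactness argument, and we have not computed it. For $5\le m<m_0$ the exact range remains undetermined, although Corollary 1 applies.

### 3.4 Joint cumulants

**Corollary 2.** *Let $X$ be a log-concave vector in $\mathbb R^d$ with covariance matrix $\Sigma$. For $m\ge m_0$ and all $u_1,\dots,u_m\in\mathbb R^d$, the joint cumulant satisfies*
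$$|\kappa(u_1^\top X,\dots,u_m^\top X)|\le B_m\prod_{i=1}^m(u_i^\top\Sigma u_i)^{1/2}.$$
*The constant is optimal in every dimension. With $5\,m!$ in place of $B_m$, the inequality holds for all $m\ge3$.*

*Proof.* The norm of a symmetric multilinear form on a Euclidean space equals its supremum in absolute value on the diagonal of the unit sphere (Banach, 1938). We may therefore take $u_1=\dots=u_m=u$, and apply Theorem 2 or Corollary 1 to the log-concave variable $u^\top X$. A product law with one factor $T_{L_m}$ gives equality. ∎

**Remark 4.** For a convex body $\mathcal K$, let $F(\vartheta)=\log\int_{\mathcal K}e^{\vartheta^\top x}\,dx$. Its convex conjugate is the entropic barrier. For $m\ge m_0$, Corollary 2 gives the higher-order self-concordance inequality
$$|D^mF(\vartheta)[u,\dots,u]|\le B_m\{D^2F(\vartheta)[u,u]\}^{m/2}.$$
Equality holds for the unit cube, with $u=e_1$ and $\vartheta=-L_me_1$.

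## 4 Relationship to existing bounds

The classical passage from moments to cumulants (Saulis and Statulevičius, 1991) keeps $M$ away from zero by requiring
$$\sum_{k\ge2}|EX^k|\,|z|^k/k!<1$$
for centered $X$. For the exponential distribution this condition is $e^{-|z|}/(1-|z|)<2$, which fails beyond $|z|=0.768\ldots$. Even with exact moments, that argument can therefore give no better than about $1.3^m\,m!$. The distribution-free inequalities of Zhang (2025) multiply the absolute moment of order $m$ by a further factor of factorial size. Theorem 2 shows that the correct size in the log-concave class is asymptotically $m!/(2\pi m)^{1/2}$.

Pólya (1918) showed that the zeros of the Laplace transform of a positive density on a bounded interval lie in the vertical strip determined by the extreme values of $-p'/p$. When the density is not monotone, this strip contains the origin and gives no zero-free disc. The case $a=0$ of Theorem 1 belongs to the classical study of the first zero of a characteristic function (Ushakov, 1999). That case alone does not control the cumulants, because the possible zeros nearest the origin approach the real axis.

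Pinelis (2026) and Grechuk and Zabarankin (2026) obtain exact bounds on distribution functions, exponential moments and tail probabilities of standardized log-concave laws. Those functionals are linear in the law, whereas $\kappa_m$ is not.

Bizeul et al. (2026) bound cumulant tensors, uniformly in the dimension, in a norm stronger than that of Corollary 2. Our results do not improve their upper bound in that norm. They give the optimal constant for the multilinear norm, and hence a lower bound for every stronger norm. In particular, the constant $(m-1)!$ suggested by products of exponential distributions cannot hold at high order.

## 5 Example

Let a Poisson mean have a uniform prior on $[0,L]$, and suppose that a count of zero is observed. The posterior is the law of $T_L$. By (4), its standardized cumulants are
$$\gamma_m(T_L)=(m-1)!\,\{1-g_m(L)\}\{1-g_2(L)\}^{-m/2}.$$
Table 1 gives their values when $L=m$, together with the standardized distance $\sigma(1+4\pi^2/L^2)^{1/2}$ to the nearest zero of $M$.

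**Table 1.** The exponential distribution truncated at $L=m$.

| $m$ | $\gamma_m(T_m)/(m-1)!$ | distance to nearest zero |
|---:|---:|---:|
| 10 | −0.287 | 1.178 |
| 25 | −0.989 | 1.031 |
| 26 | −1.028 | 1.029 |
| 50 | −1.816 | 1.008 |
| 100 | −2.986 | 1.002 |

Stirling's inequality gives $\beta_m>(m/2\pi)^{1/2}e^{-1/(12m)}$, which exceeds $2$ for $m\ge26$. Hence $\gamma_m(T_m)<-(m-1)!$ for every $m\ge26$. At $m=26$ the truncation removes probability $e^{-26}$, about $5\times10^{-12}$. This is enough to reverse the sign of the cumulant and to increase its absolute value.
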